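# Undercoverage of empirical likelihood under arbitrary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the highest coverage probability that the empirical likelihood confidence region for a $d$-dimensional mean can have. As $d\to\infty$, uniformly in the sample size $n>d$, the supremum of the coverage over all distributions is $\Phi\{z_{1-\alpha}-d^{3/2}/(6\sqrt2\,n)\}+o(1)$ at nominal level $1-\alpha$. The uniform distribution on the vertices of a simplex attains this value. The upper bound requires no condition on moments, smoothness or the dependence between coordinates. We also find the corresponding bound for the extended empirical likelihood of Tsao and Wu [*Ann. Statist.* **41** (2013) 2176–2196], and with it the least amount of domain expansion that can restore the nominal level. For fixed $d$, we prove the converse of Owen's theorem: the original and extended empirical log-likelihood ratios have a chi-square limit if and only if the matrix-normalized sample sum has a standard normal limit. The proofs rest on a deterministic inequality for the effect of deleting an observation.

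## 1. Introduction

The empirical likelihood of Owen (1988, 1990) produces confidence regions without a parametric model. These regions are known to cover the true parameter less often than their nominal level says, and the shortfall grows quickly with the dimension [Owen (2001)]. The Bartlett correction of DiCiccio, Hall and Romano (1991), the adjusted empirical likelihood of Chen, Variyath and Abraham (2008) and the extended empirical likelihood of Tsao and Wu (2013) all address this *undercoverage problem*. The evidence for the problem comes mostly from simulations and from expansions under strong moment conditions. In this paper, we ask whether any distribution escapes it, and how much coverage must be lost under the most favourable one.

To state the question precisely, let $\mathcal C_{1-\alpha}$ be the chi-square calibrated region for the mean $\theta_0$ of a distribution $F$ on $\mathbb R^d$, based on $n$ observations. Define
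$$
B_\alpha(n,d)=\sup_F P(\theta_0\in\mathcal C_{1-\alpha}),\tag{1.1}
$$
where $F$ ranges over all distributions that have a mean. Tsao (2004) began the study of such bounds. Since the region lies in the convex hull of the sample, its coverage is at most the probability that the hull contains $\theta_0$. For absolutely continuous $F$, that probability is at most $P\{\mathrm{Bin}(n-1,1/2)\ge d\}$ [Wendel (1962), Wagner and Welzl (2001)]. This bound takes no account of the critical value, and it tends to one as soon as $n/d$ stays above a constant larger than 2.

Other work on growing dimensions gives sufficient conditions for the chi-square calibration. Under assumptions on $F$, Hjort, McKeague and Van Keilegom (2009) allowed $d=o(n^{1/3})$, and Chen, Peng and Qin (2009) allowed $d=o(n^{1/2})$. In parametric problems, the ratio $d^{3/2}/n$ appears in Portnoy (1988) for exponential families. Chardon, Pathak and Zhivotovskiy (2026) showed that it marks the boundary of Wilks' theorem in logistic regression with Gaussian design. Such results concern regular models, whereas (1.1) includes distributions for which the likelihood has no quadratic approximation at all.

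Our main result is that, as $d\to\infty$,
$$
B_\alpha(n,d)=\Phi\Big(z_{1-\alpha}-\frac{d^{3/2}}{6\sqrt2\,n}\Big)+o(1)\qquad\text{uniformly in } n>d,\tag{1.2}
$$
where $\Phi$ is the standard normal distribution function and $\Phi(z_{1-\alpha})=1-\alpha$. Thus no sequence of distributions has limiting coverage above the nominal level, and none reaches that level unless $d=o(n^{2/3})$. When $d/n^{2/3}\to\infty$, the coverage tends to zero whatever the distribution. We prove the bound for all critical values and for expanded regions as well. This gives a distribution-free reason why the expansion factor of Tsao and Wu (2013) has to grow with the dimension.

The same method determines when the chi-square calibration is valid in a fixed dimension. Owen (1990) showed that a finite nonsingular covariance matrix suffices, and Peng (2004) studied heavy-tailed distributions attracted to stable laws. Necessary and sufficient conditions are known for Student's statistic [Giné, Götze and Mason (1997)]. For its multivariate versions they are due to Giné and Götze (2004) under symmetry and to Wang and Zhou (2026) in general. Those statistics have explicit formulas, and their moments can be used. The empirical log-likelihood ratio has no explicit formula and is infinite with positive probability. We show that it nevertheless has the same characterization.

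We write OEL for the original empirical likelihood and EEL for the extended one. The letter $C$ denotes a positive constant that may change from line to line and is absolute unless stated otherwise.

## 2. Preliminaries

We collect the definitions and the two representations of the OEL that will be needed.

### 2.1. Empirical likelihood for the mean

Let $X_1,\dots,X_n$ be independent with distribution $F$ on $\mathbb R^d$, where $n>d$. Let $\tilde\theta$ be their mean and $\Theta_n$ the interior of their convex hull. Put $\psi(w)=w-1-\log w\ge0$. For $\theta\in\Theta_n$, the empirical log-likelihood ratio is
$$
l(\theta)=2\min\Big\{\sum_{i=1}^n\psi(w_i): w_i>0,\ \sum_{i=1}^n w_i=n,\ \sum_{i=1}^n w_i(X_i-\theta)=0\Big\}.\tag{2.1}
$$
The weights are scaled here to have mean one. The dual form [Owen (2001)] is
$$
l(\theta)=2\max_\lambda\sum_{i=1}^n\log\{1+\lambda^T(X_i-\theta)\},\tag{2.2}
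$$
and the two solutions are related by $w_i=1/\{1+\lambda^T(X_i-\theta)\}$. Following Tsao and Wu (2013), we set $l(\theta)=+\infty$ for $\theta\notin\Theta_n$. In particular, $l\equiv+\infty$ if the sample lies in a hyperplane. The OEL region is $\mathcal C_{1-\alpha}=\{\theta:l(\theta)\le c_\alpha\}$, where $c_\alpha$ is the $(1-\alpha)$th quantile of $\chi^2_d$.

### 2.2. Extended empirical likelihood

For $c\ge0$ and $\gamma\ge1$, define
$$
\theta_\gamma=\tilde\theta+(\theta-\tilde\theta)/\gamma,\qquad \mathcal C(c,\gamma)=\{\theta:l(\theta_\gamma)\le c\}.\tag{2.3}
$$
This is the OEL region with critical value $c$, enlarged about $\tilde\theta$ by the factor $\gamma$. The case $\gamma=1$ covers the OEL region and its correction by the theoretical Bartlett factor.

Tsao and Wu (2013) showed that for $\kappa>0$ the mapping
$$
\theta'\mapsto\theta=\tilde\theta+\{1+\kappa\, l(\theta')/n\}(\theta'-\tilde\theta)\tag{2.4}
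$$
is a bijection from $\Theta_n$ to $\mathbb R^d$, and they defined the EEL by $l^*(\theta)=l(\theta')$. We put $l^*\equiv+\infty$ if $\Theta_n$ is empty. Their first order EEL has $\kappa=1/2$. Since $l$ increases along rays from $\tilde\theta$, we have $l^*\le l$, and the EEL region $\{\theta:l^*(\theta)\le c\}$ equals $\mathcal C(c,1+\kappa c/n)$.

## 3. Empirical likelihood under arbitrary distributions

We view the sample as what remains of a much larger sample after observations have been deleted one at a time. We first bound the effect of a single deletion and then add up these effects. All proofs are in the Appendix.

### 3.1. The deletion inequality

Let $\omega(t)=-t-\log(1-t)=\sum_{k\ge2}t^k/k$. The constant $1/6$ in (1.2) comes from the following property of projections.

**Lemma 3.1.** *Let $(p_{ij})$ be an orthogonal projection matrix of rank $d$ with diagonal entries $h_i$. Then $|p_{ij}|\le1/2$ for $i\ne j$, and $\sum_{i\ne j}|p_{ij}|^3\le\sum_ih_i^2$. The numbers $D_i=h_i-\sum_{j\ne i}\omega(|p_{ij}|)$ satisfy $0\le D_i\le h_i$ and*
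$$
\sum_iD_i\ge\frac d2+\frac16\sum_ih_i^2+\frac1{12}\sum_ih_i^3 .
$$

For $\theta\in\Theta_n$, let $Y_i=w_i(X_i-\theta)$, with the optimal weights in (2.1). Define the leverages $h_i=Y_i^T(\sum_jY_jY_j^T)^{-1}Y_i$, and let $l_{(i)}(\theta)$ be the OEL computed without $X_i$.

**Theorem 3.1.** *For every sample and every $\theta\in\Theta_n$,*
$$
\sum_{i=1}^nl_{(i)}(\theta)\ge(n-1)\,l(\theta)+d+\frac13\sum_{i=1}^nh_i^2+\frac16\sum_{i=1}^nh_i^3.\tag{3.1}
$$

The proof takes one Newton step after the deletion, as in regression diagnostics [Pregibon (1981)]. It controls that step with the function $\omega$ from the theory of self-concordance [Nesterov and Nemirovskii (1994)]. Summing an inequality over deleted points has a precedent in McMullen's (1970) proof of the upper bound theorem for polytopes, whose continuous analogue gives the convex hull bound.

To see what (3.1) suggests, note that $\sum h_i^2\ge d^2/n$. If we take expectations, divide by $n(n-1)$ and sum over all larger sample sizes, we arrive formally at
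$$
E\,l(\theta)\ge d+d^2/(6n)+O(1).
$$
This statement is vacuous, because $E\,l(\theta)=+\infty$ for every $F$. A bound on coverage must exclude the possibility that the increase in (3.1) is carried by rare large jumps. It must also show that the fluctuations have the variance of $\chi^2_d$.

### 3.2. A regularized empirical likelihood

We deal with both points by replacing the logarithm in (2.2) with a smaller function. Fix $\varepsilon=10^{-4}$. For $0\le a<1$, let
$$
\tau_a(u)=1+u-a|u|,\qquad \sigma_a(u)=\{\tau_a(u)^{-2}+\varepsilon a^2\}^{-1/2},
$$
and define
$$
\rho_a(u)=u-\int_0^u\frac{u-t}{\sigma_a(t)^2}\,dt\tag{3.2}
$$
if $\tau_a(u)>0$, with $\rho_a(u)=-\infty$ otherwise. Then $\rho_0(u)=\log(1+u)$. For points $x_1,\dots,x_N$ in $\mathbb R^d$, put
$$
\Lambda_a(x_1,\dots,x_N)=\sup_\lambda\sum_{i=1}^N\rho_a(\lambda^Tx_i)\ge0.
$$
This quantity is a lower bound for the OEL and also for its expanded versions.

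**Lemma 3.2.** *If $1\le\gamma\le1+a$, then $2\Lambda_a(X_1-\theta,\dots,X_n-\theta)\le\gamma^2\,l(\theta_\gamma)$.*

The next lemma is a version of Theorem 3.1 in which $a$ is lowered slightly at each deletion.

**Lemma 3.3.** *Let $d$ exceed a sufficiently large absolute constant, let $N>d$, and let $d^{-0.49}\le a\le d^{-0.005}$. Suppose $x_1,\dots,x_N$ span $\mathbb R^d$, and write $\Lambda=\Lambda_a(x_1,\dots,x_N)$. Let $\Lambda_{(i)}$ be the same quantity computed without $x_i$ and with $a'=a(1-1/N)^{0.95}$ in place of $a$.*

*Then there are numbers $Q\ge d^3/N^2$, $\xi_i$ and $\zeta_i$, with $\sum\xi_i=\sum\zeta_i=0$, $|\xi_i|\le2\log d$ and $|\zeta_i|\le C$, such that:*

(i) *for every $i$,*
$$
\Lambda_{(i)}\ge\Big(1-\frac1N\Big)\Lambda+\frac AN+\xi_i+\zeta_i,\qquad A=\frac d2+\frac{d^2}{6N}+\frac Q{200}-Ca^{4/3}d;
$$

(ii) $-2\Lambda^2/N-d^{0.493}Q\le\sum\xi_i^2-2\Lambda\le d^{0.493}Q$;

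(iii) $\sum\zeta_i^2\le d^{0.3}Q/1000+Cd^{0.7}$.

*These numbers are measurable functions of the points. Permuting the points leaves $Q$ unchanged and permutes the pairs $(\xi_i,\zeta_i)$ in the same way.*

The quantity $Q$ measures how irregular the sample is, through its large leverages and extreme weights. If $Q$ is large, (i) shows that deletions push the statistic upward, and coverage is lost. If $Q$ is small, (ii) shows that the noise has the variance it would have in a regular problem. This alternative takes the place of assumptions on $F$.

### 3.3. The least upper bound on coverage

**Theorem 3.2.** *There is an absolute constant $C$ with the following property. For all $n>d\ge1$, every distribution $F$ on $\mathbb R^d$, every $\theta\in\mathbb R^d$, every $c\ge0$ and every $\gamma\in[1,1+d^{-0.49}]$,*
$$
P\{\theta\in\mathcal C(c,\gamma)\}\le P\Big(\chi_d^2\le\gamma^2c-\frac{d^2}{6n}\Big)+Cd^{-1/500}.\tag{3.3}
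$$

With $\gamma=1$, the theorem says that $l(\theta)$ is stochastically larger than $\chi^2_d+d^2/(6n)$, up to an error that depends on $d$ alone. The distribution need not have a mean. Hence the bound also holds for the empirical likelihood defined by any $d$ estimating functions, evaluated at any fixed parameter value. This is the setting of Tsao (2004).

The leading term in (3.3) cannot be improved.

**Theorem 3.3.** *Let $F$ be uniform on the $d+1$ vertices of a nondegenerate simplex, with mean $\theta_0$. If $d\to\infty$ and $n/d^{5/4}\to\infty$, then uniformly in $c\ge0$ and $\gamma\in[1,1+d^{-0.49}]$,*
$$
P\{\theta_0\in\mathcal C(c,\gamma)\}=P\Big(\chi_d^2\le\gamma^2c-\frac{d^2}{6n}\Big)+o(1).
$$

Together the two theorems give the least upper bounds.

**Corollary 3.1.** *Fix $\alpha\in(0,1)$ and let $d\to\infty$.*

(i) *Relation* (1.2) *holds.*

(ii) *Fix $\kappa>0$ and suppose $d^{3/2}/n\to r\in[0,\infty)$. Then the EEL defined by* (2.4) *satisfies*
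$$
\sup_FP\{l^*(\theta_0)\le c_\alpha\}\longrightarrow\Phi\Big(z_{1-\alpha}+\frac{(12\kappa-1)\,r}{6\sqrt2}\Big).
$$

When $r>0$, the EEL therefore undercovers for every distribution if $\kappa<1/12$. It is asymptotically exact for the simplex if $\kappa=1/12$. The smallest expansion factor that can restore the nominal level is $1+\{1+o(1)\}d/(12n)$.

### 3.4. The converse of Owen's theorem

In a fixed dimension, the term $\sum h_i^2$ in (3.1) has to vanish if the limit is to be $\chi^2_d$. This leads to a complete characterization.

**Theorem 3.4.** *Fix $d$, a distribution $F$ on $\mathbb R^d$, a point $\theta\in\mathbb R^d$ and $\kappa>0$. As $n\to\infty$, the following are equivalent:*

(i) $l(\theta)\xrightarrow{\mathcal D}\chi^2_d$;

(ii) $l^*(\theta)\xrightarrow{\mathcal D}\chi^2_d$;

(iii) *there are nonrandom $d\times d$ matrices $M_n$ such that $M_n\sum_{i=1}^n(X_i-\theta)\xrightarrow{\mathcal D}N(0,I_d)$.*

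Condition (iii) says that $F$ has mean $\theta$ and lies in the generalized domain of attraction of the normal law [Hahn and Klass (1980)]. Its sufficiency follows from Owen's argument, and the new part is its necessity. The step from negligible leverages to normal attraction is closely related to Maller (1993). We include a direct proof of that step because we know negligibility only along a subsequence.

## 4. Examples and comparisons

### 4.1. High-dimensional examples

Table 1 evaluates the limits in Corollary 3.1. The entries are values of the formulas, not simulation results.

**Table 1.** *Limiting upper bounds on the coverage of nominal 95% regions when $d^{3/2}/n\to r$*

| | $r=0$ | $r=1$ | $r=2$ | $r=5$ | $r=10$ | $r=20$ |
|---|---|---|---|---|---|---|
| Convex hull bound | 1 | 1 | 1 | 1 | 1 | 1 |
| OEL | 0.950 | 0.937 | 0.921 | 0.854 | 0.680 | 0.238 |
| EEL, $\kappa=1/12$ | 0.950 | 0.950 | 0.950 | 0.950 | 0.950 | 0.950 |
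| EEL, $\kappa=1/2$ | 0.950 | 0.987 | 0.998 | 1.000 | 1.000 | 1.000 |

We make three observations.

(1) *The convex hull.* For the simplex distribution in this range of $n$, the hull contains $\theta_0$ with probability tending to one. Undercoverage thus begins at sample sizes far above those at which the convex hull bound is informative.

(2) *The Bartlett constant.* If $Z$ and $Z'$ are independent standardized observations, the Bartlett constant $b$ satisfies
$$
db=\tfrac12E\|Z\|^4-\tfrac13E(Z^TZ')^3.
$$
This gives $b=(d+2)/6$ for the simplex and $b=(d+2)/2$ for the normal distribution. To leading order, the shift in (3.3) is the Bartlett shift $db/n$ of the simplex. It remains a lower bound when the moments that define $b$ do not exist.

(3) *The first order EEL.* Tsao and Wu (2013) attributed the accuracy of their first order EEL in part to the dependence of its factor $1+c_\alpha/(2n)$ on $d$. Theorem 3.2 shows that such dependence is necessary, since a factor $1+o(d/n)$ leaves the OEL row of Table 1 unchanged. Their $\kappa=1/2$ is six times the minimum, and it overcovers for the simplex.

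### 4.2. Low-dimensional examples

Some remainder is needed in (3.3). If $d=1$, $n=4$ and $F$ is uniform on $\{-1,1\}$, then $P\{l(0)=0\}=3/8$.

For an illustration of Theorem 3.4, let $X$ be symmetric with $P(|X|>x)=x^{-\beta}$ for $x\ge1$. When $\beta=2$ the variance is infinite, but (iii) holds, and both statistics have a chi-square limit. When $\beta<2$, neither does. In general, extending the domain to the full parameter space does not change the class of distributions for which the calibration is valid.

## 5. Concluding remarks

In high dimensions, undercoverage is a property of the empirical likelihood itself. The distribution affects how much coverage is lost, but asymptotically it cannot reduce the loss below that of the simplex. The proof of Theorem 3.2 uses only that the sample extends to an exchangeable sequence of length $\lceil nd^{0.51}\rceil$. It therefore applies also to simple random sampling from a finite population of at least that size.

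The results have two limitations. First, we have not optimized the exponent $1/500$, and (3.3) gives no numerical information at the dimensions used in small sample simulations. Second, the restriction on $\gamma$ excludes the EEL when $n/d$ is bounded. Our results identify the order of expansion that is needed, but they do not fully explain the accuracy of the first order EEL in very small samples.

## Appendix

**Proof of Lemma 3.1.** Idempotence gives $\sum_{j\ne i}p_{ij}^2=h_i(1-h_i)\le1/4$. Since $0\le\omega(t)\le t^2$ on $[0,1/2]$, we get $0\le D_i\le h_i$.

Also $p_{ij}^2\le h_ih_j$, so $|p_{ij}|^{k-2}\le(h_i^{k-2}+h_j^{k-2})/2$ for $k\ge2$. By symmetry,
$$
\sum_{i\ne j}|p_{ij}|^k\le\sum_ih_i^{k-2}\sum_{j\ne i}p_{ij}^2=\sum_ih_i^{k-1}(1-h_i).
$$
The case $k=3$ gives the bound on the cubes. Summing over $k$,
$$
\sum_iD_i\ge\sum_i\Big\{h_i-\sum_{k\ge2}\frac{h_i^{k-1}-h_i^k}k\Big\}=\sum_i\sum_{k\ge1}\frac{h_i^k}{k(k+1)}.
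$$
Keep the first three terms and use $\sum h_i=d$. ∎

**Proof of Theorem 3.1.** Take $\theta=0$, and write $W=l(0)/2$ and $W_{(i)}=l_{(i)}(0)/2$. Let $\lambda$ solve (2.2), and put $G=\sum Y_jY_j^T$ and $p_{ij}=Y_i^TG^{-1}Y_j$. The matrix $(p_{ij})$ is an orthogonal projection of rank $d$. Since $\sum Y_j=0$, we have $\sum_{j\ne i}p_{ij}=-h_i$.

For $j\ne i$,
$$
1+(\lambda-G^{-1}Y_i)^TX_j=(1+\lambda^TX_j)(1-p_{ij})>0.
$$
Use $\lambda-G^{-1}Y_i$ as a trial value in (2.2) for the reduced sample. Since $\log(1-t)\ge-t-\omega(|t|)$, we obtain
$$
W_{(i)}\ge W+\log w_i+\sum_{j\ne i}\log(1-p_{ij})\ge W+\log w_i+D_i.\tag{A.1}
$$
This holds trivially if $W_{(i)}=+\infty$. Now sum over $i$, and apply $\sum\log w_i=-W$ and Lemma 3.1. ∎

**Proof of Lemma 3.2.** Assume $l(\theta_\gamma)<\infty$, and let $w_i$ be the optimal weights at $\theta_\gamma$. We have $\sigma_a(t)\le\tau_a(t)\le1+t/\gamma$ wherever $\tau_a(t)>0$. We also have $\log(1+y)\le wy+\psi(w)$ for all $w>0$. Hence
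$$
\rho_a(u)\le(1-\gamma)u+\gamma^2\log(1+u/\gamma)\le(1-\gamma+\gamma w_i)u+\gamma^2\psi(w_i).
$$
Put $u=\lambda^T(X_i-\theta)$ and sum over $i$. The linear terms cancel, because
$$
\sum_i(1-\gamma+\gamma w_i)(X_i-\theta)=n\{(1-\gamma)\tilde\theta+\gamma\theta_\gamma-\theta\}=0.\qquad∎
$$

**Proof of Lemma 3.3.** We omit the subscript $a$. Since $d$ is large, both $a$ and $1/N$ are small.

*Step 1: formulas.* Let $k=1-a\,\mathrm{sgn}(u)$, so that $\tau(u)=1+ku$. Integration in (3.2) gives
$$
\rho(u)=\frac{\log\tau(u)}{k^2}-\frac{a|u|}k-\frac{\varepsilon a^2u^2}2,\qquad \rho'(u)=\frac{1-a|u|}{\tau(u)}-\varepsilon a^2u.\tag{A.2}
$$
In particular, $\rho\le\sup_{u\ge0}\{1.1\log(1+u)-au\}\le\log d$. Differentiating $\rho'(u)=1-u/\tau(u)-\varepsilon a^2u$ in $a$ and integrating in $u$, we find
$$
-a\frac{\partial\rho_a(u)}{\partial a}=\Gamma(u):=a\,g(u)+\varepsilon a^2u^2,\qquad g(u)=\int_0^u\frac{t|t|}{\tau(t)^2}\,dt.\tag{A.3}
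$$
The function $g$ is convex, and $g(u)\ge u-2\log(1+u)$ for $u\ge0$. Considering $u<-1/2$, $|u|\le1/2$ and $u>1/2$ separately shows that
$$
C^{-1}g(u)\le\frac{|u|^3}{\tau(u)(1+|u|)}\le Cg(u).\tag{A.4}
$$

*Step 2: the maximizer.* The function $\rho$ is strictly concave and tends to $-\infty$ at both ends of its domain. As the $x_i$ span $\mathbb R^d$, the supremum $\Lambda$ is attained at a unique $\lambda$, which depends measurably on the points. Put $u_i=\lambda^Tx_i$, $\Gamma_i=\Gamma(u_i)$ and $\Gamma_+=\sum\Gamma_i$. The first order condition is
$$
\sum_i\rho'(u_i)x_i=0,\qquad\text{and hence}\qquad\sum_iu_i\rho'(u_i)=0.\tag{A.5}
$$
Checking (A.2) on $u<0$, $0\le u<1$ and $u\ge1$ gives
$$
u\rho'(u)\le4-\tfrac12\{a|u|+1/\tau(u)\}-\varepsilon a^2u^2.
$$
Therefore $\sum\{a|u_i|+1/\tau(u_i)+\varepsilon a^2u_i^2\}\le8N$. By (A.4), $g\le C(|u|+1/\tau)$, so
$$
\Gamma_+\le CN,\qquad \tau(u_i)\ge1/(8N).\tag{A.6}
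$$

*Step 3: moving one argument and lowering $a$.* Let $u$ be one of the $u_j$, let $|y|\le1/2$, and put $\tilde u=u+y\sigma(u)$. We claim that
$$
\rho_{a'}(\tilde u)\ge\rho(u)+\rho'(u)\sigma(u)y-\omega(|y|)-Ca|y|^3+\frac{(0.948-C|y|)\Gamma(u)-Cy^2}N.\tag{A.7}
$$

Both $\tau$ and $\sigma$ are $(1+a)$-Lipschitz, and $\sigma\le\tau$. Hence $\tau(\tilde u)\ge\tau(u)/3$. Since $\rho''=-\sigma^{-2}$, Taylor's formula gives
$$
\rho(\tilde u)-\rho(u)-\rho'(u)\sigma(u)y\ge-\int_0^{|y|}\frac{|y|-t}{\{1-(1+a)t\}^2}\,dt\ge-\omega(|y|)-Ca|y|^3.
$$

Next, let $a'\le\beta\le a$ and let $t$ lie between $0$ and $\tilde u$. By (A.6), $|t|/\tau(t)\le24N$. As $a-\beta\le a/N$, it follows that $\tau_\beta(t)\le(1+24a)\tau(t)$. So the function in (A.3), taken with parameter $\beta$, is at least $0.999\,\Gamma(\tilde u)$ at $\tilde u$. Integrating against $d\beta/\beta$ and using $\log(a/a')\ge0.95/N$, we get
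$$
\rho_{a'}(\tilde u)-\rho(\tilde u)\ge0.949\,\Gamma(\tilde u)/N.
$$

Finally, (A.4) gives $|g'|\tau=u^2/\tau\le C(g+g^{2/3})$. By convexity and Young's inequality,
$$
g(\tilde u)\ge(0.999-C|y|)\,g(u)-C|y|^3.
$$
Similarly, $\tau\le1+|u|$ gives $\tilde u^2\ge(0.999-2|y|)u^2-Cy^2$. Thus $\Gamma(\tilde u)\ge(0.999-C|y|)\Gamma(u)-Cy^2$, and (A.7) follows.

*Step 4: the cost of regularization.* Put $s(u)=\min(1,1.001a|u|)$. Then
$$
|\rho'(u)|\sigma(u)\ge1-s(u)-a^2.\tag{A.8}
$$
This is trivial if $s(u)=1$. Otherwise $a|u|\le1$, and the left side equals $\big|1-a|u|-\varepsilon a^2u\tau\big|\,(1+\varepsilon a^2\tau^2)^{-1/2}$. This is at least
$$
1-a|u|-\varepsilon a^2(|u|\tau+\tau^2/2)\ge1-a|u|-3\varepsilon a^2(1+u^2),
$$
which proves (A.8).

Put $v(u)=\max\{\rho(u),-\log d\}$, so that $|v|\le\log d$. We claim that $0\le v-\rho\le\Gamma$, and that for $0\le h\le1$,
$$
v(u)-\rho(u)+h\,s(u)\le0.94\,\Gamma(u)+h^3/16+Ca^{4/3}h.\tag{A.9}
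$$
We shall use that, by Young's inequality, for each $\eta>0$,
$$
ah^{3/2}\le\eta h^3+C_\eta a^{4/3}h.\tag{A.10}
$$
Choose an absolute constant $u_0$ such that $g(u)\ge0.999u$ for $u\ge u_0$. There are four cases.

(a) Suppose $v(u)=\rho(u)$ and $u\ge u_0$. The inequality $hs\le\frac{15}{16}s+\frac1{16}h^3$ holds at $s=0$ and $s=1$, and hence on $[0,1]$. Moreover, $\frac{15}{16}s(u)\le0.94\,ag(u)$.

(b) Suppose $v(u)=\rho(u)$ and $u<u_0$. Then $|u|^3\le Cg(u)$, so $hs(u)\le0.94\,ag(u)+Cah^{3/2}$. Apply (A.10).

(c) Suppose $\rho(u)<-\log d$ and $u>0$. By (A.2), $\log d<-\rho(u)\le2au+\varepsilon a^2u^2/2$, so $au$ is large. The left side of (A.9) is at most $-\rho(u)\le0.94\,\varepsilon a^2u^2$.

(d) Suppose $\rho(u)<-\log d$ and $u<0$. By (A.2), $\rho\ge\log\tau-1$. Thus $\tau<e/d$ and $v-\rho\le\log\{e/(d\tau)\}\le1/(d\tau)$. By (A.4), the left side of (A.9) is at most $C/(d\tau)\le Cg/d\le0.94\,ag$.

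This proves (A.9). Cases (c) and (d) also give $v-\rho\le\Gamma$.

*Step 5: proof of* (i) *and* (iii). Put $Y_j=x_j/\sigma(u_j)$, $G=\sum Y_jY_j^T$ and $p_{ij}=Y_i^TG^{-1}Y_j$. Define $h_i$ and $D_i$ as in Lemma 3.1, and put
$$
T=\sum h_i^3\ge d^3/N^2,\qquad Q=T+\Gamma_+.
$$

To bound $\Lambda_{(i)}$, use the trial value $\lambda-\epsilon_iG^{-1}Y_i$, where $\epsilon_i=1$ if $\rho'(u_i)\ge0$ and $\epsilon_i=-1$ otherwise. This moves $u_j$ to $u_j+y_j\sigma(u_j)$ with $y_j=-\epsilon_ip_{ij}$. By (A.5),
$$
\sum_{j\ne i}\rho'(u_j)\sigma(u_j)y_j=|\rho'(u_i)|\sigma(u_i)h_i.
$$
Sum (A.7) over $j\ne i$, and use (A.8) and $\rho(u_i)\le v_i:=v(u_i)$. The result is
$$
\Lambda_{(i)}\ge\Lambda-v_i+e_i+0.948\,\Gamma_+/N,\tag{A.11}
$$
where
$$
e_i=D_i-h_i\Big\{s(u_i)+a^2+\frac CN\Big\}-Ca\sum_{j\ne i}|p_{ij}|^3-m_i,\qquad m_i=\frac1N\Big(\Gamma_i+C\sum_j|p_{ij}|\Gamma_j\Big).
$$
Each column of $(p_{ij})$ has norm at most one. By the triangle inequality and (A.6), $(\sum m_i^2)^{1/2}\le C\Gamma_+/N\le C$. It follows that $\sum m_i\le C\Gamma_+/\sqrt N$.

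Let $\bar v$ and $\bar e$ be the averages of the $v_i$ and the $e_i$, and set $\xi_i=\bar v-v_i$ and $\zeta_i=e_i-\bar e$. Since $|e_i|\le Ch_i+m_i$, we have $|\zeta_i|\le C$ and
$$
\sum\zeta_i^2\le C\Big(\sum h_i^2+1\Big)\le C(\sqrt{dT}+1).
$$
This implies (iii).

By Lemma 3.1 and (A.10), $Ca\sum_{i\ne j}|p_{ij}|^3\le T/100+Ca^{4/3}d$. Using (A.9), and then Lemma 3.1 with $\sum h_i^2\ge d^2/N$, we find
$$
\begin{aligned}
\sum_i(e_i-v_i)+0.948\,\Gamma_+
&\ge-\Lambda+\sum_iD_i-\frac T{16}-\frac T{100}+\Big(0.008-\frac C{\sqrt N}\Big)\Gamma_+-Ca^{4/3}d\\
&\ge-\Lambda+\frac d2+\frac{d^2}{6N}+\frac Q{200}-Ca^{4/3}d.
\end{aligned}
$$
Together with (A.11), this proves (i).

*Step 6: proof of* (ii). Put
$$
f(u)=\rho(u)-u\rho'(u)=\int_0^ut\,\tau(t)^{-2}dt+\varepsilon a^2u^2/2.
$$
By (A.5), $\Lambda=\sum f(u_i)$.

If $|u|\le1/2$, then $v(u)^2=u^2+O(|u|^3)$ and $2f(u)=u^2+O(|u|^3)+\varepsilon a^2u^2$. If $|u|>1/2$, then $g(u)\ge1/C$, $v(u)^2\le(\log d)^2$ and $0\le f(u)\le C+2g(u)+\varepsilon a^2u^2$. In both cases $|v^2-2f|\le C(\log d)^2\Gamma/a$. Hence
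$$
\Big|\sum v_i^2-2\Lambda\Big|\le C(\log d)^2d^{0.49}\,\Gamma_+.
$$
Now $\sum\xi_i^2=\sum v_i^2-(\sum v_i)^2/N$, and $0\le\Lambda\le\sum v_i\le\Lambda+\Gamma_+$. By (A.6), $(\sum v_i)^2/N\le2\Lambda^2/N+C\Gamma_+$. This proves (ii). The permutation property is clear from the construction. ∎

**Proof of Theorem 3.2.** We may assume that $d$ is large and that $\theta=0$. Put
$$
t=\gamma^2c/2,\qquad \mu=d/2+d^2/(12n).
$$
By the Berry–Esseen theorem, the chi-square probability in (3.3) equals $\Phi\{(t-\mu)/\sqrt{d/2}\}+O(d^{-1/2})$. So we may also assume that $t\le\mu+\sqrt d\log d$.

*Step 1: the deletion process.* Extend the sample to $X_1,\dots,X_M$, where $M=\lceil nd^{0.51}\rceil$. For $n\le N\le M$, put
$$
a_N=d^{-0.49}(N/n)^{0.95},\qquad S_N=\frac nN\Lambda_{a_N}(X_1,\dots,X_N),\qquad\pi_N=\frac n{N(N-1)}.
$$
Then $a_N\le2d^{-0.0055}\le d^{-0.005}$ and $a_{N-1}=a_N(1-1/N)^{0.95}$. Unless indicated otherwise, sums over $N$ run over $n<N\le M$. Direct summation gives
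$$
\sum_{N=K+1}^{K'}\pi_N=\frac nK-\frac n{K'},\qquad\sum\pi_N\frac nN=\frac12+O(d^{-1}),\qquad\sum\pi_Na_N^{4/3}d\le Cd^{0.49}.\tag{A.12}
$$
The last bound holds because $1-\frac43(0.49)+0.51\{\frac43(0.95)-1\}<0.483$.

Let $Q_N$, $A_N$, $\xi_{N,i}$ and $\zeta_{N,i}$ be given by Lemma 3.3 for $X_1,\dots,X_N$ and $a_N$. Set them to zero if these points do not span $\mathbb R^d$. Define $J=\sum\pi_NQ_N$ and
$$
Z_K=\sum_{N=K+1}^M\frac n{N-1}\,\xi_{N,N},\qquad Z'_K=\sum_{N=K+1}^M\frac n{N-1}\,\zeta_{N,N}.
$$

Let $\mathcal G_N$ be generated by the symmetric functions of $X_1,\dots,X_N$ and by $X_{N+1},\dots,X_M$. The variable $\xi_{N,N}$ is $\mathcal G_{N-1}$-measurable. By exchangeability, given $\mathcal G_N$ it has mean zero and variance $N^{-1}\sum_i\xi_{N,i}^2$. The same is true of $\zeta_{N,N}$, with $\zeta$ in place of $\xi$. So $Z_K$ and $Z_K'$ are martingales as $K$ runs from $M$ down to $n$. Their total conditional variances are
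$$
V=\sum\pi_N\frac n{N-1}\sum_i\xi_{N,i}^2,\qquad V'=\sum\pi_N\frac n{N-1}\sum_i\zeta_{N,i}^2.
$$

If a martingale $Z$ has increments bounded by $1/\eta$ and accumulated conditional variance $\langle Z\rangle$, then $\exp(\pm\eta Z-\eta^2\langle Z\rangle)$ are supermartingales. This follows from $e^x\le1+x+x^2$ for $|x|\le1$. Apply the maximal inequality with $\eta=d^{-1/2}$ for $Z$, and with $\eta=d^{-0.3}$ for $Z'$. Using Lemma 3.3(iii), we see that on an event $\Omega_0$ of probability at least $1-4/d$,
$$
U:=\max_K|Z_K|\le\frac V{\sqrt d}+\sqrt d\log d,\qquad U':=\max_K|Z'_K|\le\frac J{1000}+Cd^{0.4}.\tag{A.13}
$$

*Step 2: consequences of coverage.* In this step we work on the event $E=\Omega_0\cap\{0\in\mathcal C(c,\gamma)\}$. There $X_1,\dots,X_n$ span $\mathbb R^d$, and $S_n\le t$ by Lemma 3.2. Lemma 3.3(i) gives
$$
S_{N-1}\ge S_N+\pi_NA_N+\frac n{N-1}(\xi_{N,N}+\zeta_{N,N}).\tag{A.14}
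$$
Sum over all $N$, and use $S_M\ge0$, (A.12) and the bound on $U'$. We obtain
$$
t\ge S_n\ge\mu+J/250+Z_n-Cd^{0.49}.\tag{A.15}
$$
In particular, $J\le250U+C\sqrt d\log d$.

Summing (A.14) over $K<N\le M$ bounds $S_K$ from below, and summing over $n<N\le K$ bounds it from above. For every $K$, this gives
$$
\Big|S_K-\frac{dn}{2K}\Big|\le\frac{d^2}{12n}+2U+2U'+C\sqrt d\log d.\tag{A.16}
$$
By Lemma 3.3(ii), $V\le4\max_KS_K+d^{0.493}J$. Since $d^2/n\le d$, (A.13) and (A.16) yield
$$
U\le Cd^{-1/2}(U+U')+d^{-0.007}J+C\sqrt d\log d.
$$
Substitute the bounds on $U'$ and $J$. For large $d$, the coefficient of $U$ on the right is below $1/2$, and so
$$
U+U'+J\le C\sqrt d\log d.\tag{A.17}
$$

The terms with $N\le2n$ show that $J\ge d^3/(8n^2)$. Hence $d^2/n\le\sqrt{8dJ}\le d^{0.8}$, and (A.16) becomes $S_K=dn/(2K)+O(d^{0.8})$. Both inequalities in Lemma 3.3(ii), with (A.12) and (A.17), now give
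$$
V=\sum\pi_N\frac N{N-1}\Big\{2S_N+O\Big(\frac{S_N^2}n\Big)\Big\}+O(d^{0.493}J)=\frac d2+O(d^{0.994}).
$$
In view of (A.15), there is an absolute constant $C_1$ such that
$$
E\subset E':=\{Z_n\le t-\mu+C_1d^{0.49},\ |V-d/2|\le C_1d^{0.994}\}.
$$

*Step 3: normal approximation.* We use the following case of the theorem of Heyde and Brown (1970). If martingale differences $\Delta_j$ have conditional variances that sum to a constant $\nu^2$, then
$$
\sup_x\Big|P\Big(\sum\Delta_j\le\nu x\Big)-\Phi(x)\Big|\le C\Big(\nu^{-4}\sum E\Delta_j^4\Big)^{1/5}.
$$

Take $\nu^2=d/2+C_1d^{0.994}$. Stop the martingale $Z_K$ just before its accumulated conditional variance would exceed $\nu^2$. Then append $d$ conditionally independent centred normal increments of equal variance, chosen to bring the total to $\nu^2$. Call the final value $Z^\sharp$. The fourth moments of the increments sum to at most $Cd(\log d)^2$. So the distribution function of $Z^\sharp/\nu$ is within $Cd^{-1/6}$ of $\Phi$.

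On $E'$ no stopping occurs, and $Z^\sharp-Z_n$ has conditional variance at most $2C_1d^{0.994}$ given the data. By Chebyshev's inequality,
$$
P(E',\ |Z^\sharp-Z_n|>d^{0.498})\le Cd^{-0.002}.
$$
Therefore
$$
P(E')\le\Phi\Big(\frac{t-\mu+Cd^{0.498}}\nu\Big)+Cd^{-0.002}\le\Phi\Big(\frac{t-\mu}{\sqrt{d/2}}\Big)+Cd^{-0.002}.
$$
Adding $P(\Omega_0^c)\le4/d$ completes the proof. ∎

**Proof of Theorem 3.3.** By Theorem 3.2, only the lower bound on coverage is needed. Put $k=d+1$ and $m=n/k$, and let $N_1,\dots,N_k$ count the observations at the vertices. Since $m/d^{1/4}\to\infty$, Bernstein's inequality shows that $\max_j|N_j/m-1|\le d^{-0.1}$ with probability tending to one.

On this event, the constraints in (2.1) force total weight $m$ on each vertex. So $w_i=m/N_j$ for an observation at vertex $j$, and
$$
l(\theta_0)=2\sum_{j=1}^kI(N_j),\qquad I(x)=x\log(x/m)-x+m.
$$

Let $Y$ be Poisson with mean $m$. For equiprobable cells, the central limit theorem of Morris (1975) for the multinomial likelihood ratio states that if $k\to\infty$ and $m$ is bounded away from zero, then
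$$
\frac{\sum_jI(N_j)-k\,EI(Y)}{[k\{\operatorname{Var}I(Y)-\operatorname{Cov}(I(Y),Y)^2/m\}]^{1/2}}\xrightarrow{\mathcal D}N(0,1).
$$
As $m\to\infty$, Taylor expansion about $m$ gives $EI(Y)=\frac12+\frac1{12m}+O(m^{-2})$, and the expression in braces tends to $1/2$. Since $k/m^2=o(\sqrt d)$,
$$
\{l(\theta_0)-d-d^2/(6n)\}/\sqrt{2d}\xrightarrow{\mathcal D}N(0,1).\tag{A.18}
$$

The weights $1+(w_i-1)/\gamma$ are feasible in (2.1) at $(\theta_0)_\gamma$. For $|x|\le1/2$,
$$
\gamma^2\psi(1+x/\gamma)=\int_0^x\frac{x-y}{(1+y/\gamma)^2}\,dy\le\{1+C(\gamma-1)|x|\}\,\psi(1+x).
$$
With probability tending to one, it follows that for all $\gamma$ in the stated range,
$$
\gamma^2l\{(\theta_0)_\gamma\}\le(1+Cd^{-0.59})\,l(\theta_0)=l(\theta_0)+O_p(d^{0.41}).
$$
The lower bound now follows from (A.18). It is uniform in $c$ because the limit there is continuous. ∎

**Proof of Corollary 3.1.** We have $c_\alpha=d+z_{1-\alpha}\sqrt{2d}+O(1)$.

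For (i), it suffices to consider sequences along which $d^{3/2}/n$ is bounded or tends to infinity. In the first case, apply Theorems 3.2 and 3.3 with $\gamma=1$. In the second, $B_\alpha(n,d)\to0$ by Theorem 3.2, and the right side of (1.2) also tends to zero.

For (ii), take $\gamma=1+\kappa c_\alpha/n=1+O(d^{-1/2})$. Then $\gamma^2c_\alpha=c_\alpha+2\kappa d^2/n+O(1)$, and the same two theorems give the result. ∎

**Proof of Theorem 3.4.** Take $\theta=0$. In this proof, constants may depend on $d$ and $\kappa$. We shall use that, when $l\le K$, the optimal weights lie in a compact subset of $(0,\infty)$ depending only on $K$, and $\sum(w_i-1)^2\le C_K$. Both facts follow from (2.1).

*Equivalence of* (i) *and* (ii). Suppose $l^*(0)\le K$. Let $\theta'$ be the preimage of $0$ under (2.4), with optimal weights $w_i$, and put $\gamma=1+\kappa l(\theta')/n$. For large $n$, the weights $1+\gamma(w_i-1)$ are positive and feasible at $0$. Since $\psi'(w)=(w-1)/w$, we get
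$$
l^*(0)\le l(0)\le l^*(0)+C_K/n.
$$
As $l^*\le l$ always holds and $K$ is arbitrary, the equivalence follows.

*Proof that* (iii) *implies* (i). Suppose that $Y_i=M_nX_i$, with $M_n$ nonsingular, satisfy
$$
\max_{i\le n}\|Y_i\|=o_p(1),\qquad\sum_{i\le n}Y_iY_i^T=I_d+o_p(1),\qquad\sum_{i\le n}Y_i=O_p(1).\tag{A.19}
$$
Then the concave function $\sum\log(1+\lambda^TY_i)$ equals $\lambda^T\sum Y_i-\|\lambda\|^2/2+o_p(1)$, uniformly on compact sets. With probability tending to one it therefore has a maximizer, which is $O_p(1)$. Consequently $P(0\in\Theta_n)\to1$, and by linear invariance of $l$,
$$
l(0)=\Big\|\sum Y_i\Big\|^2+o_p(1).\tag{A.20}
$$

Under (iii), $M_n$ is eventually nonsingular. The $Y_i$ form a null array, since they are identically distributed in each row and their sums converge in law. The normal convergence criterion [Kallenberg (2002), Chapter 5] gives, for each $\eta>0$,
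$$
nP(\|Y_1\|>\eta)\to0,\qquad nE(Y_1Y_1^T;\|Y_1\|\le\eta)\to I_d.
$$
These imply (A.19), and (i) follows from (A.20).

*Proof that* (i) *implies* (iii). *Step 1: the leverages are negligible.* For the sample of size $N$, write $W=W_N=l(0)/2$ and $H_N=\sum h_i^2$. Fix $K\ge1$. Let $\varphi(x)=x-x^2/(2K)$ for $x\le K$, and $\varphi(x)=K/2$ for $K\le x\le\infty$. Then $\varphi$ is nondecreasing, $\varphi'(x)=(1-x/K)_+$, and
$$
\varphi(x+y)\ge\varphi(x)+\varphi'(x)y-y^2/(2K).
$$
We claim that
$$
\sum_{i=1}^N\{\varphi(W_{(i)})-\varphi(W)\}\ge\varphi'(W)\Big(\frac d2-W+\frac{H_N}6\Big)-\frac CK\min(1+W,K)^2,\tag{A.21}
$$
where the first term on the right is zero for $W\ge K$.

If $W\le2K+2$, this follows from (A.1) and Lemma 3.1. Indeed, $\log^2w\le C\{\psi(w)+\psi(w)^2\}$ gives $\sum(\log w_i+D_i)^2\le C(1+W)^2$.

If $2K+2<W<\infty$, then by (A.1), $W_{(i)}<K$ requires $\psi(w_i)>W-K-1>W/2$. This can hold for at most one $i$, so the left side of (A.21) is at least $-K/2$. If $W=\infty$, the left side is zero. This proves the claim.

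Take expectations in (A.21), divide by $N$ and sum over $n<N\le2n$. The left side becomes $E\varphi(W_n)-E\varphi(W_{2n})$, which tends to zero by (i). The functions $\varphi'(x)(d/2-x)$ and $\min(1+x,K)^2$ are bounded and continuous. The limit $W_\infty\sim\chi^2_d/2$ has mean $d/2$, so $|E\varphi'(W_\infty)(d/2-W_\infty)|\le C/K$. Hence
$$
\limsup_{n\to\infty}\sum_{N=n+1}^{2n}N^{-1}E\{\varphi'(W_N)H_N\}\le C/K.
$$
Letting $K\to\infty$, we get $\sum_{N=n+1}^{2n}N^{-1}E(H_N;W_N\le K_0)\to0$ for every fixed $K_0$.

Let $H_N^0\le d$ be the sum of squares of the unweighted leverages $X_i^T(\sum_{j\le N}X_jX_j^T)^{-1}X_i$, with $H^0_N=d$ if the matrix is singular. On $\{W_N\le K_0\}$, we have $H_N^0\le C_{K_0}H_N$. Letting $K_0\to\infty$ and using (i), we find integers $N=N_n\in(n,2n]$ with $EH_N^0\to0$.

*Step 2: a nonrandom normalization.* Let $G$ and $G'$ be independent copies of $\sum_{i<N}X_iX_i^T$. By (i), they are nonsingular with probability tending to one. For nonsingular $G$, put
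$$
\beta_k(G)=N\int\min(x^TG^{-1}x,1)^k\,F(dx),\qquad k=1,2.
$$
An added point $x$ has leverage $q/(1+q)\ge\min(q,1)/2$, where $q=x^TG^{-1}x$. By exchangeability, the expectations of $\beta_1(G)$ and $\beta_2(G)$ over nonsingular $G$ are at most $2d$ and $4EH_N^0$, respectively. Moreover,
$$
P\{\operatorname{tr}(G^{-1}G')>K\mid G\}\le\beta_2(G)+\beta_1(G)/K.
$$
So $\operatorname{tr}(G^{-1}G')=O_p(1)$, and by symmetry $\operatorname{tr}(G'^{-1}G)=O_p(1)$.

We can therefore fix $K$ and choose, for each large $n$, a nonsingular value $G_n$ of $G$ such that
$$
\beta_1(G_n)\le K,\qquad\beta_2(G_n)\to0,\qquad P\{\operatorname{tr}(G'^{-1}G_n)\le K\}\ge1/2.
$$
Put $U_i=G_n^{-1/2}X_i$ and $\Sigma_n=nE(U_1U_1^T;\|U_1\|\le1)$. Since $\beta_2(G_n)\to0$, we have $\max_{i\le N}\|U_i\|=o_p(1)$. By Chebyshev's inequality, also
$$
\sum_{i\le j}U_iU_i^T=(j/n)\Sigma_n+o_p(1)\qquad\text{for } j=n \text{ and } j=N-1.
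$$
For $j=N-1$, the smallest eigenvalue of the left side is at least $1/K$ with probability at least $1/2$. Hence that of $\Sigma_n$ is eventually at least $1/(3K)$. With $M_n=\Sigma_n^{-1/2}G_n^{-1/2}$, the vectors $Y_i=M_nX_i$ satisfy the first two conditions in (A.19).

*Step 3: the centring.* When $l(0)<\infty$, the optimal weights satisfy $\sum w_iY_i=0$. So, by (i),
$$
\Big\|\sum Y_i\Big\|^2\le\sum(1-w_i)^2\sum\|Y_i\|^2=O_p(1).
$$
Thus (A.19) and (A.20) hold.

Let $m_n=nE(Y_1;\|U_1\|\le1)$. Chebyshev's inequality gives $\sum Y_i-m_n=O_p(1)$, so $m_n$ is bounded. The sum of the truncated vectors $Y_i1\{\|U_i\|\le1\}$ has covariance $I_d-m_nm_n^T/n\to I_d$. Their fourth moments sum to $O\{\beta_2(G_n)\}$. Lyapunov's theorem then gives $\sum Y_i-m_n\xrightarrow{\mathcal D}N(0,I_d)$.

If $m_n\to m$ along a subsequence, (A.20) shows that $l(0)$ has a noncentral chi-square limit with noncentrality $\|m\|^2$ along it. By (i), $m=0$. Hence $m_n\to0$, which proves (iii). ∎
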